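\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bfP}{\mathbf P}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\riU}{\mathrm{ri}\,\mathcal U}
\newcommand{\Be}{\mathrm{Beta}}
\newcommand{\Bf}{\mathrm B}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\fl}[1]{\lfloor#1\rfloor}

\begin{document}

\title[Wandering exponent of the beta RWRE]{A short proof of the wandering exponent for the conditioned walk in a dynamic beta environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

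\begin{abstract}
Bal\'azs, Rassoul-Agha and Sepp\"al\"ainen proved that random walk in a space-time beta environment, conditioned on an atypical velocity, converges to a Doob transform with wandering exponent $2/3$. We give a short self-contained proof, including the construction of the transform. The fluctuation bounds are obtained on a single antidiagonal, where the position of the walk has an explicit Gibbs distribution. Each bound takes one application of the Cauchy--Schwarz inequality. The two bounds match: the averaged probability of a deviation of size $rN^{2/3}$ decays exponentially in $r^3$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper reproves the main theorem of Bal\'azs, Rassoul-Agha and Sepp\"al\"ainen \cite{BRS}, which locates the Kardar--Parisi--Zhang (KPZ) exponent $2/3$ in a one-dimensional random walk in a random environment (RWRE). The proof has three steps: (i) build stationary harmonic functions, one antidiagonal at a time, (ii) bound the fluctuations of their Doob transforms from above and below, and (iii) use the upper bound to identify these transforms as the limits of the conditioned walk. From the literature we need only textbook properties of the gamma and beta distributions and of the trigamma function.

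We describe the model first, and then explain what the proof owes to earlier work.

\subsection{Beta RWRE}
Fix $\alpha,\beta>0$ and put $\gamma=\alpha+\beta$. Under $\P$, the {\it environment} $\w=(\w_x)_{x\in\Z^2}$ consists of independent $\Be(\alpha,\beta)$ variables. From site $x$ the walk steps to $x+e_1$ with probability $\w_{x,x+e_1}=\w_x$ and to $x+e_2$ with probability $\w_{x,x+e_2}=1-\w_x$. The {\it quenched} law of the walk $(X_n)_{n\ge0}$ started at $x$ is $P^\w_x$, and its hitting probabilities are
\[ F(x,z)=P^\w_x\{X_n=z\text{ for some }n\ge0\}. \]
No site is visited twice. So after averaging over $\w$ the steps are i.i.d., and the walk has velocity $\xi^*=(\alpha/\gamma,\beta/\gamma)$.

Barraquand and Corwin \cite{BC} showed that this model is exactly solvable and found Tracy--Widom fluctuations in its large deviation probabilities. The walk itself is diffusive. The exponent $2/3$ appears when the walk is conditioned to travel at a velocity $\xi\ne\xi^*$.

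\subsection{Earlier work and the present proof}
In \cite{BRS} the harmonic functions are built from an involution and an auxiliary backward environment. The velocity of their Doob transforms is found from the quenched large deviation principle, the explicit rate function and an ergodic theorem for cocycles. The walk is then matched with a polymer in a rectangle. For this polymer a variance identity, a variance lower bound and exit point estimates are taken from Chaumont and Noack \cite{CN}. Finally, the exit point bounds are converted into bounds on $X_N$.

The upper bound for exit points has since become much easier. Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS} derived it for last-passage percolation from an identity of Rains \cite{Rains}. Landon and Sosoe \cite{LS} carried their argument over to the solvable polymers, the beta polymer among them; see also Xie \cite{Xie} and the general framework of \cite{KSZ}. Lower bounds on exit points come either from a variance lower bound, as in \cite{CN}, or from a change of measure on part of the boundary. The second idea goes back to Bal\'azs and Sepp\"al\"ainen \cite{BS}. It gives cubic-exponential bounds for last-passage percolation \cite{SS,EJS} and for the inverse-gamma polymer \cite{RSS}.

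Several of these ideas are used below. Lemma \ref{lm:UV} is part of Lemma 3.1 of \cite{BRS}. Lemma \ref{lm:mgf} and Proposition \ref{pr:up} are the identity and the argument of \cite{EJS} and \cite[Theorems 2.1 and 4.1]{LS}, moved to an antidiagonal. Proposition \ref{pr:low} is a change of measure argument in the spirit of \cite{BS}. Trapping Busemann limits between stationary solutions, as in Section \ref{sec:bus}, is the strategy of \cite{GRSY,BRS}. The simplifications are the following.

\begin{itemize}
\item Boundary data are placed on the antidiagonal that carries $X_N$. Such boundaries have been used before \cite{EJS,RSS}. Here they make the exit point equal to $X_N$ itself, so the involution, the backward environment, the polymer and the conversion of exit points all drop out.
\item For the lower bound we condition the quenched law of $X_N$ on a window. The conditioned law does not depend on the boundary data outside the window. Hence two {\it stationary} models can be compared directly, and neither a variance estimate nor an analysis of a partly perturbed model is needed.
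\item The fluctuation bounds come before the Busemann limits. The upper bound supplies the law of large numbers, so no large deviation theory is needed. The limits then follow from the monotonicity of one bounded quantity, the first-step probability of a bridge.
\end{itemize}

The results below contain Theorems 2.1, 2.2, 2.3 and 2.5 of \cite{BRS}, numbered as in the arXiv version of February 2018. The variance bounds and the rate function of that paper are not needed here, and we do not reprove them.

\subsubsection*{Notation and conventions}
We write $\Z_+=\{0,1,2,\dots\}$, $x=(x_1,x_2)$ and $\abs{x}_1=\abs{x_1}+\abs{x_2}$. The $n$th {\it level} of the quadrant is $L_n=\{x\in\Z_+^2:\abs{x}_1=n\}$. Velocities range over $\riU=\{(t,1-t):0<t<1\}$. A sequence $z_N\in\Z^2$ {\it has direction} $\xi$ if $\abs{z_N}_1\to\infty$ and $z_N/\abs{z_N}_1\to\xi$. Shifts act by $(T_z\w)_x=\w_{z+x}$. The $\Be(a,b)$ distribution has density $y^{a-1}(1-y)^{b-1}/\Bf(a,b)$ on $(0,1)$. The letters $c$ and $C$ denote positive finite constants that may change from line to line.

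\section{Results for the conditioned walk}

Section \ref{sec:doob} describes the limit of the conditioned walk, and Section \ref{sec:fluc} its fluctuations.

\subsection{The Doob transform}\label{sec:doob}

\begin{theorem}\label{th:bus}
For each $\xi\in\riU$ there is an event of full $\P$-probability on which the following holds. For all $x,y\in\Z^2$ and all sequences $z_N$ with direction $\xi$, the limit
\begin{equation}\label{bus}
B^\xi_{x,y}(\w)=\lim_{N\to\infty}\bigl(\log F(x,z_N)-\log F(y,z_N)\bigr)
\end{equation}
exists, is finite and does not depend on the sequence. The function $x\mapsto e^{-B^\xi_{0,x}}$ is harmonic for the transition probabilities $\w$. Moreover $B^{\xi^*}\equiv0$.
\end{theorem}

By \eqref{bus}, $B^\xi_{x,y}+B^\xi_{y,z}=B^\xi_{x,z}$ and $B^\xi_{x,y}\circ T_z=B^\xi_{x+z,y+z}$ almost surely. The Doob transform has transition probabilities
\[ \kappa^\xi_{x,x+e_i}=\w_{x,x+e_i}\,e^{-B^\xi_{x,x+e_i}},\qquad i\in\{1,2\}. \]
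Its quenched law is $P_0^{\kappa^\xi}$, and its averaged law is $\bfP^\xi_0(\cdot)=\E P_0^{\kappa^\xi}(\cdot)$.

\begin{theorem}\label{th:doob}
Let $\xi\in\riU$.

{\rm(a)} For each $n\in\Z$, the variables $\{\kappa^\xi_{x,x+e_1}:x_1+x_2=n\}$ are i.i.d.

{\rm(b)} $\P$-almost surely, $P_0^{\kappa^\xi}\{X_N/N\to\xi\}=1$.

{\rm(c)} $\P$-almost surely, $P^\w_0(\,\cdot\,|\,X_N=z_N)$ converges weakly to $P_0^{\kappa^\xi}$ for every sequence $z_N\in L_N$ with direction $\xi$.
\end{theorem}

\subsection{Fluctuation bounds}\label{sec:fluc}
The main result gives the wandering exponent, with tail bounds of matching order.

\begin{theorem}\label{th:kpz}
Let $\xi\in\riU\setminus\{\xi^*\}$. There are constants $c,C\in(0,\infty)$ such that, for all $N\ge1$,
\begin{align}
\bfP^\xi_0\{\abs{X_N-N\xi}_1\ge rN^{2/3}\}&\le 2e^{-cr^3} &&\text{for } r\ge0,\label{up}\\
\bfP^\xi_0\{\abs{X_N-N\xi}_1\ge rN^{2/3}\}&\ge ce^{-Cr^3} &&\text{for } 0\le r\le N^{1/3}.\label{low}
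\end{align}
One pair of constants works for all $(\alpha,\beta,\xi)$ in any compact subset of $(0,\infty)^2\times\riU$ on which $\xi\ne\xi^*$.
\end{theorem}

Theorem 2.5 of \cite{BRS} bounds the same probability above by $Cr^{-3}$ for large $r$ and below by a positive constant for small $r$, with the same uniformity. Both statements follow, since the range in \eqref{low} contains $[0,1]$ for every $N\ge1$.

The estimates behind Theorem \ref{th:kpz} are in Section \ref{sec:path}. The proofs of all three theorems are completed in Section \ref{sec:bus}.

\section{Stationary harmonic functions on the quadrant}\label{sec:harm}

Let $\nu$ be a probability measure on $(0,\infty)$. A {\it $\nu$-pair} consists of an i.i.d.\ $\Be(\alpha,\beta)$ environment $\w$ on $\Z_+^2$ and a random function $H:\Z_+^2\to(0,\infty)$ with $H(0)=1$, such that:
\begin{enumerate}
\item[(H1)] $H(x)=\w_xH(x+e_1)+(1-\w_x)H(x+e_2)$ for all $x\in\Z_+^2$;
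\item[(H2)] for each $n\ge0$, the ratios $Y_x=H(x+e_2)/H(x+e_1)$, $x\in L_n$, are i.i.d.\ with law $\nu$ and independent of $\{\w_x:\abs{x}_1\le n\}$.
\end{enumerate}
The variables in (H2) determine $H$ on $L_{n+1}$ up to a constant factor. By (H1) and $H(0)=1$, they therefore determine $H$ on $L_0,\dots,L_{n+1}$. Thus $\nu$ determines the law of the pair. For $z\in\Z_+^2$, the shifted pair $(T_z\w,H(z+\cdot)/H(z))$ is again a $\nu$-pair. We keep the symbol $\E$ for expectation over a pair.

\subsection{Construction}

\begin{lemma}\label{lm:UV}
Let $\lambda>0$, and let $W\sim\Be(\alpha,\beta)$ and $Y\sim\Be(\lambda,\gamma)$ be independent. Then $U=W+(1-W)Y$ and $V=Y/U$ are independent, and $V\sim\Be(\lambda,\alpha)$.
\end{lemma}

\begin{proof}
Recall that for independent gamma variables $G,G'$ of unit scale, $G/(G+G')$ is beta distributed and independent of $G+G'$. So, with independent gamma variables $G_1,G_2,G_3$ of shapes $\alpha,\beta,\lambda$, we may take $W=G_1/(G_1+G_2)$ and $Y=G_3/(G_1+G_2+G_3)$. Then $U=(G_1+G_3)/(G_1+G_2+G_3)$ and $V=G_3/(G_1+G_3)$, and the same fact gives the claim.
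\end{proof}

\begin{proposition}\label{pr:pair}
For each $\lambda>0$ there is a $\Be(\lambda,\gamma)$-pair. Its ratios $H((n+1)e_2)/H(ne_2)$, $n\ge0$, are i.i.d.\ $\Be(\lambda,\alpha)$.
\end{proposition}

\begin{proof}
Fix $n\ge0$. Take the variables of (H2) for this $n$, and let them define $H$ on $L_0,\dots,L_{n+1}$ as above. Put
\[ U_x=\frac{H(x)}{H(x+e_1)}=\w_x+(1-\w_x)Y_x,\qquad V_x=\frac{H(x+e_2)}{H(x)}=\frac{Y_x}{U_x}. \]
By Lemma \ref{lm:UV}, the $2(n+1)$ variables $\{U_x,V_x:x\in L_n\}$ are independent, and $V_x\sim\Be(\lambda,\alpha)$. They are also independent of $\{\w_x:\abs{x}_1<n\}$. One level lower,
\[ Y_x=U_{x+e_2}V_{x+e_1},\qquad x\in L_{n-1}. \]
These products have no common factors, and each has the law of $UV=Y$. So (H2) holds for $n-1$. The constructions for different $n$ are therefore consistent, and Kolmogorov's extension theorem gives the pair.

The factor $V_{ne_2}$ occurs in none of the products. Hence it is independent of the variables in (H2) for $n-1$, and these determine $V_{me_2}$ for all $m<n$. This proves the second claim.
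\end{proof}

\subsection{Parametrization by the velocity}\label{sec:vel}
For $a,\lambda>0$ define
\[ v_a(\lambda)=\frac{\partial^2}{\partial\lambda^2}\log\Bf(\lambda,a)
\qquad\text{and}\qquad s(\lambda)=\frac{v_\alpha(\lambda)}{v_\gamma(\lambda)}. \]
The following calculus fact is proved in Appendix \ref{app}.

\begin{lemma}\label{lm:s}
The function $v_a$ is positive and decreasing. The function $s$ has $s'<0$ and maps $(0,\infty)$ onto $(\xi_1^*,1)$.
\end{lemma}

We assign a measure $\nu_\xi$ to each $\xi\in\riU$.
\begin{itemize}
\item If $\xi_1>\xi_1^*$, then $\nu_\xi=\Be(\lambda,\gamma)$, where $s(\lambda)=\xi_1$.
\item If $\xi=\xi^*$, then $\nu_\xi$ is the unit mass at $1$, and $H\equiv1$.
\item If $\xi_1<\xi_1^*$, then $\nu_\xi$ is the law of $1/Y$ for $Y\sim\Be(\lambda,\gamma)$, where $v_\beta(\lambda)/v_\gamma(\lambda)=\xi_2$.
\end{itemize}
Reflection across the diagonal exchanges $\alpha$ with $\beta$, $\xi_1$ with $\xi_2$, and $Y$ with $1/Y$. It turns the third case into the first. Thus a $\nu_\xi$-pair exists for every $\xi$. The map $\xi\mapsto\nu_\xi$ is weakly continuous, because $\lambda\to\infty$ as $\xi\to\xi^*$.

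The Doob transform of a pair has transition probabilities $\pi_{x,x+e_i}=\w_{x,x+e_i}H(x+e_i)/H(x)$. In particular,
\begin{equation}\label{pi}
\pi_{x,x+e_1}=\frac{\w_x}{\w_x+(1-\w_x)Y_x}\in(0,1).
\end{equation}
Its quenched law satisfies
\begin{equation}\label{path}
P^\pi_0\{X_1=x^1,\dots,X_N=x^N\}=P^\w_0\{X_1=x^1,\dots,X_N=x^N\}\,H(x^N).
\end{equation}

\section{Path fluctuations}\label{sec:path}

In this section we estimate $X_N$ under the Doob transform of a $\Be(\lambda,\gamma)$-pair. All constants are built from maxima and minima, over compact intervals, of functions that are continuous in all parameters. They can therefore be kept fixed while $(\alpha,\beta,\lambda)$ varies in a compact subset of $(0,\infty)^3$.

\subsection{The law of the endpoint}
Fix $N\ge1$, and label the points $(j,N-j)$ of $L_N$ by $j\in\{0,\dots,N\}$. Let $p_j=F(0,(j,N-j))$ and $h_j=H(j,N-j)$, and for $j\ge1$ let $Y_j=h_{j-1}/h_j$. By \eqref{path}, $\sum_jp_jh_j=H(0)=1$, and the quenched law of $X_N\cdot e_1$ is
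\begin{equation}\label{mu}
\mu(j)=\frac{p_jh_j}{\sum_ip_ih_i}.
\end{equation}
We regard the right side as a function of $p=(p_0,\dots,p_N)$ and $Y_1,\dots,Y_N$. By (H2), the $Y_j$ are i.i.d.\ $\Be(\lambda,\gamma)$ and independent of $p$. Write $\E_\lambda$ for expectation under this law. The law of $p$ does not involve $\lambda$.

Given $k\in\{0,\dots,N\}$ and $a,b>0$, let $\E_{a,b}$ denote expectation when instead $Y_1,\dots,Y_k$ are $\Be(a,\gamma)$ and $Y_{k+1},\dots,Y_N$ are $\Be(b,\gamma)$, still independent of each other and of $p$. Define
\[ Z=\sum_{j=0}^Np_j\frac{h_j}{h_k}\qquad\text{and}\qquad \varphi(a)=k\log\Bf(a,\gamma)-N\log\Bf(a,\alpha). \]
Note that
\begin{equation}\label{phi}
\varphi''(a)=v_\gamma(a)\bigl(k-Ns(a)\bigr).
\end{equation}

\begin{lemma}\label{lm:mgf}
For all $a,b>0$, we have $\E_{a,b}[Z^{b-a}]=e^{\varphi(b)-\varphi(a)}$.
\end{lemma}

\begin{proof}
Write $Z=Y_1\cdots Y_k\,R$ with $R=\sum_jp_jh_j/h_0$. Multiplying the $\Be(a,\gamma)$ density by $y^{b-a}$ gives $\Bf(b,\gamma)/\Bf(a,\gamma)$ times the $\Be(b,\gamma)$ density. Hence
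\[ \E_{a,b}[Z^{b-a}]=\Bigl(\frac{\Bf(b,\gamma)}{\Bf(a,\gamma)}\Bigr)^k\,\E_b[R^{b-a}]. \]
Under $\E_b$, the variable $1/R=H(Ne_2)/H(0)$ is a product of $N$ independent $\Be(b,\alpha)$ variables, by Proposition \ref{pr:pair}. So $\E_b[R^{b-a}]=(\Bf(a,\alpha)/\Bf(b,\alpha))^N$.
\end{proof}

\subsection{Upper bound}

\begin{proposition}\label{pr:up}
For all $N\ge1$ and $t\ge0$,
\[ \E_\lambda\,\mu\{j:\abs{j-Ns(\lambda)}\ge Nt\}\le2e^{-cNt^3}. \]
\end{proposition}

\begin{proof}
We may assume $0<t\le1$. Let $\theta=\e t$, where $\e\le\min(1,\lambda/4)$ is a positive constant so small that $4\e\abs{s'}\le1$ on $[\lambda/2,2\lambda]$. Then
\begin{equation}\label{close}
\abs{s(a)-s(\lambda)}\le t/2\quad\text{and}\quad v_\gamma(a)\ge v_\gamma(2\lambda)\qquad\text{whenever }\abs{a-\lambda}\le2\theta.
\end{equation}

For the right tail take $k=\lceil Ns(\lambda)+Nt\rceil$. If $k>N$, that tail is empty. Otherwise $\mu[k,N]=Z^+/Z$, where
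\[ Z^+=\sum_{j\ge k}\frac{p_j}{Y_{k+1}\cdots Y_j}. \]
The sum $Z^+$ does not involve $Y_1,\dots,Y_k$, and $Z-Z^+$ does not involve $Y_{k+1},\dots,Y_N$. So $Z^+/Z$ is nonincreasing in $Y_{k+1},\dots,Y_N$. The law $\Be(b,\gamma)$ increases stochastically with $b$, since its likelihood ratios are monotone. Using also $u\le u^{\theta/2}$ for $u\in[0,1]$, we get
\begin{align*}
\bigl(\E_\lambda\,\mu[k,N]\bigr)^2
&\le\bigl(\E_{\lambda,\lambda-\theta}[(Z^+/Z)^{\theta/2}]\bigr)^2
\le\E_{\lambda,\lambda-\theta}[(Z^+)^\theta]\;\E_{\lambda,\lambda-\theta}[Z^{-\theta}]\\
&\le\E_{\lambda-2\theta,\lambda-\theta}[Z^\theta]\;\E_{\lambda,\lambda-\theta}[Z^{-\theta}]
=e^{-\varphi(\lambda-2\theta)+2\varphi(\lambda-\theta)-\varphi(\lambda)}.
\end{align*}
The second inequality is Cauchy--Schwarz. In the third we changed the law of $Y_1,\dots,Y_k$, which does not affect $Z^+$, and then used $Z^+\le Z$. The equality is Lemma \ref{lm:mgf}. The exponent equals $-\theta^2\varphi''(a)$ for some $a\in[\lambda-2\theta,\lambda]$. By \eqref{phi} and \eqref{close}, it is at most $-\frac12\e^2v_\gamma(2\lambda)Nt^3$.

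For the left tail take $k=\fl{Ns(\lambda)-Nt}$, which we may assume is nonnegative. Now $\mu[0,k]=Z^-/Z$ with $Z^-=\sum_{j\le k}p_jY_{j+1}\cdots Y_k$. This ratio is nondecreasing in $Y_1,\dots,Y_k$, and $Z^-$ does not involve $Y_{k+1},\dots,Y_N$. The same steps give
\[ \bigl(\E_\lambda\,\mu[0,k]\bigr)^2\le\E_{\lambda+\theta,\lambda+2\theta}[Z^\theta]\;\E_{\lambda+\theta,\lambda}[Z^{-\theta}]
=e^{\varphi(\lambda+2\theta)-2\varphi(\lambda+\theta)+\varphi(\lambda)}. \]
By \eqref{phi} and \eqref{close}, this exponent is also at most $-\frac12\e^2v_\gamma(2\lambda)Nt^3$.
\end{proof}

\begin{corollary}\label{cor:lln}
For every $\xi\in\riU$, a $\nu_\xi$-pair satisfies $P^\pi_0\{X_N/N\to\xi\}=1$ almost surely.
\end{corollary}

\begin{proof}
It is enough to show convergence under the averaged law $\E P^\pi_0$. For $\xi_1>\xi^*_1$ use Proposition \ref{pr:up} and the Borel--Cantelli lemma. For $\xi_1<\xi_1^*$ reflect. For $\xi=\xi^*$ we have $\pi=\w$, and the averaged walk has i.i.d.\ steps with mean $\xi^*$.
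\end{proof}

\subsection{Lower bound}
A change of $\lambda$ by an amount of order $t$ moves the endpoint by order $Nt$. It also changes the law of all $N$ ratios, at the excessive cost $e^{CNt^2}$. After conditioning $\mu$ on a window with length of order $Nt$, we pay only for the ratios in the window.

\begin{proposition}\label{pr:low}
For all $N\ge1$ and $0\le t\le\frac12$,
\[ \E_\lambda\,\mu\{j:\abs{j-Ns(\lambda)}\ge Nt\}\ge ce^{-CNt^3}. \]
\end{proposition}

\begin{proof}
Let $c_1$ be a constant for which Proposition \ref{pr:up} holds at all parameters in $[\lambda,2\lambda]$. Put $t_0=(s(\lambda)-s(2\lambda))/2$ and $A=\max(1,c_1^{-1}\log4)$.

Suppose first that $t\le t_0$ and $Nt^3\ge A$. By Lemma \ref{lm:s} there is $\theta\in(0,\lambda]$ with $s(\lambda+\theta)=s(\lambda)-2t$, and $\theta\le Ct$. For a constant $M\ge3$ to be chosen, consider the following intervals of $\{0,\dots,N\}$:
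\[ J=\{j:\abs{j-Ns(\lambda+\theta)}<Nt\}\ \subset\ I=\{j:\abs{j-Ns(\lambda)}<MNt\}. \]
All points of $J$ are farther than $Nt$ from $Ns(\lambda)$, so it suffices to bound $\E_\lambda\mu(J)$ from below. Proposition \ref{pr:up} gives
\begin{equation}\label{IJ}
\E_{\lambda+\theta}\,\mu(J)\ge\tfrac12\qquad\text{and}\qquad\E_\lambda\,\mu(I^c)\le2e^{-c_1M^3Nt^3}.
\end{equation}
Let
\[ g=\mu(J\,|\,I)=\frac{\sum_{j\in J}p_jh_j}{\sum_{j\in I}p_jh_j}. \]
Since $g\le1$ and $g=\mu(J)+g\mu(I^c)$, we have
\begin{equation}\label{g}
\mu(J)\le g\le\mu(J)+\mu(I^c).
\end{equation}

The variable $g$ depends only on $p$ and on the $\ell\le2MNt$ ratios $Y_j$ with $j-1,j\in I$. Let $D$ be the density of the law of these $\ell$ ratios under $\E_{\lambda+\theta}$, relative to their law under $\E_\lambda$. Then
\[ \E_\lambda[D^2]=\Bigl(\frac{\Bf(\lambda+2\theta,\gamma)\,\Bf(\lambda,\gamma)}{\Bf(\lambda+\theta,\gamma)^2}\Bigr)^{\ell}
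\le e^{\ell\theta^2v_\gamma(\lambda)}\le e^{C_1MNt^3}, \]
where $C_1$ does not depend on $M$. By \eqref{IJ}, \eqref{g}, Cauchy--Schwarz and $g^2\le g$,
\[ \tfrac14\le(\E_{\lambda+\theta}\,g)^2=(\E_\lambda[Dg])^2\le\E_\lambda[D^2]\,\E_\lambda[g]
\le e^{C_1MNt^3}\bigl(\E_\lambda\,\mu(J)+2e^{-c_1M^3Nt^3}\bigr). \]
Fix $M$ so that $c_1M^3\ge C_1M+3$. Because $Nt^3\ge1$ and $2e^{-3}<\frac18$, we conclude that $\E_\lambda\mu(J)\ge\frac18e^{-C_1MNt^3}$.

For general $t\in[0,\frac12]$ let $u=\max(t,(A/N)^{1/3})$, so that $Nu^3\le Nt^3+A$. If $u\le t_0$, apply the case just proved to $u$. If $u>t_0$, then $N\le t_0^{-3}(Nt^3+A)$, and a lower bound of the form $e^{-CN}$ is enough. Pick $j\in\{0,N\}$ with $\abs{j-Ns(\lambda)}\ge N/2$. Since $h_0\le\dots\le h_N$, formula \eqref{mu} gives $\mu(j)\ge p_jY_1\cdots Y_N$. Hence
\[ \E_\lambda\,\mu(j)\ge\Bigl(\frac{\min(\alpha,\beta)}{\gamma}\cdot\frac{\lambda}{\lambda+\gamma}\Bigr)^N.\qedhere \]
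\end{proof}

\section{Busemann limits}\label{sec:bus}

It remains to show that $\pi$ is the transform $\kappa^\xi$ of Section \ref{sec:doob}. For $z\in L_n$ with $n\ge1$, let
\[ K(z)=P^\w_0\{X_1=e_1\,|\,X_n=z\}=\frac{\w_0F(e_1,z)}{\w_0F(e_1,z)+(1-\w_0)F(e_2,z)}. \]
This is a function of the environment in the quadrant. Its monotonicity comes from the path switching argument of Karlin and McGregor \cite{KM}.

\begin{lemma}\label{lm:mono}
If $z,z'\in L_n$ and $z_1<z_1'$, then $K(z)\le K(z')$.
\end{lemma}

\begin{proof}
The claim is equivalent to $F(e_1,z)F(e_2,z')\le F(e_1,z')F(e_2,z)$. Take a path from $e_1$ to $z$ and a path from $e_2$ to $z'$. The difference of their first coordinates is positive on $L_1$, negative on $L_n$, and changes by at most one per level. So the paths meet. Exchange their parts after the first meeting point. This map is injective, preserves the product of the two path probabilities, and produces paths from $e_1$ to $z'$ and from $e_2$ to $z$.
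\end{proof}

\begin{proposition}\label{pr:K}
For each $\xi\in\riU$ there is a random variable $q^\xi(\w)$ such that, almost surely, $K(z_N)\to q^\xi$ for all sequences $z_N$ with direction $\xi$. In a $\nu_\xi$-pair, $q^\xi(\w)=\pi_{0,e_1}$ almost surely.
\end{proposition}

\begin{proof}
For $0<t<1$ let $K_n(t)=K\bigl((\fl{nt},n-\fl{nt})\bigr)$. Denote its lower and upper limits as $n\to\infty$ by $\underline K(t)$ and $\overline K(t)$. Let $m(\xi_1)$ be the mean of $\pi_{0,e_1}$ in a $\nu_\xi$-pair. By \eqref{pi} and the weak continuity of $\nu_\xi$, the function $m$ is continuous on $(0,1)$.

Take a $\nu_\xi$-pair and $0<t<\xi_1<u<1$. By \eqref{path}, $P^\pi_0$ and $P^\w_0$ agree after conditioning on $X_n$. Hence
\[ \pi_{0,e_1}=E^\pi_0[K(X_n)]\qquad\text{for all }n\ge1. \]
By Corollary \ref{cor:lln} and Lemma \ref{lm:mono}, almost surely the $P^\pi_0$-probability of $K_n(t)\le K(X_n)\le K_n(u)$ tends to one. As $0\le K\le1$, it follows that
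\begin{equation}\label{sand}
\overline K(t)\le\pi_{0,e_1}\le\underline K(u)\qquad\text{almost surely.}
\end{equation}
The outer terms depend only on $\w$, whose law is the same for every $\xi$. Taking expectations and varying $\xi$, we find that $\E\overline K(t)\le m(t')$ for all $t'>t$, and $\E\underline K(t)\ge m(t')$ for all $t'<t$. Since $m$ is continuous, $\underline K(t)=\overline K(t)$ almost surely for each $t$, and their mean is $m(t)$.

Return to a fixed $\xi$. By Lemma \ref{lm:mono}, the interval $[\underline K(t),\overline K(u)]$ contains all limit points of $K(z_N)$, for all sequences with direction $\xi$. By \eqref{sand} it almost surely contains $\pi_{0,e_1}$. Its expected length is $m(u)-m(t)$. Let $t\uparrow\xi_1$ and $u\downarrow\xi_1$ along fixed sequences. Almost surely the intervals then shrink to a single point, which we call $q^\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bus}]
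If $z_N$ has direction $\xi$, then so does $z_N-x$. Apply Proposition \ref{pr:K} to each shifted environment $T_x\w$, and write $q_x=q^\xi(T_x\w)$. On one event of full probability, for all $x\in\Z^2$ and all such sequences,
\[ \frac{\w_xF(x+e_1,z_N)}{F(x,z_N)}\longrightarrow q_x\qquad\text{and}\qquad\frac{(1-\w_x)F(x+e_2,z_N)}{F(x,z_N)}\longrightarrow1-q_x. \]
Here $0<q_x<1$ almost surely, by \eqref{pi}. So the limit \eqref{bus} exists and is finite for nearest neighbors $x,y$. By addition along a lattice path, the same holds for all $x,y$. The display says that $\kappa^\xi_{x,x+e_1}=q_x$ and $\kappa^\xi_{x,x+e_2}=1-q_x$. These sum to one, which by the additivity of $B^\xi$ is the harmonicity claim.

A shift of a $\nu_\xi$-pair is a $\nu_\xi$-pair. So the second part of Proposition \ref{pr:K} shows that, in a $\nu_\xi$-pair,
\begin{equation}\label{ident}
\kappa^\xi_{x,x+e_i}(\w)=\pi_{x,x+e_i}\qquad\text{almost surely, for all }x\in\Z_+^2\text{ and }i\in\{1,2\}.
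\end{equation}
For $\xi=\xi^*$ we have $\pi=\w$. Thus $B^{\xi^*}$ vanishes on the quadrant, and by shift invariance everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:doob}]
Any finite part of an antidiagonal can be shifted into some $L_n$. So (a) follows from \eqref{ident}, \eqref{pi} and (H2). Part (b) follows from \eqref{ident} and Corollary \ref{cor:lln}. For (c), fix an up-right path $0=x^0,x^1,\dots,x^n$. By the Markov property and \eqref{bus}, its conditional probability given $X_N=z_N$ is
\[ \frac{F(x^n,z_N)}{F(0,z_N)}\prod_{i=0}^{n-1}\w_{x^i,x^{i+1}}\ \longrightarrow\ e^{-B^\xi_{0,x^n}}\prod_{i=0}^{n-1}\w_{x^i,x^{i+1}}=\prod_{i=0}^{n-1}\kappa^\xi_{x^i,x^{i+1}}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:kpz}]
By reflection we may assume $\xi_1>\xi_1^*$. Let $s(\lambda)=\xi_1$. By \eqref{ident}, the law of $X_N\cdot e_1$ under $\bfP^\xi_0$ is $\E_\lambda\mu$. Also $\abs{X_N-N\xi}_1=2\abs{X_N\cdot e_1-N\xi_1}$. So \eqref{up} and \eqref{low} are Propositions \ref{pr:up} and \ref{pr:low} with $t=\frac12rN^{-1/3}$. Since $s'<0$, the implicit function theorem shows that $\lambda$ is continuous in $(\alpha,\beta,\xi)$. Compact sets of $(\alpha,\beta,\xi)$ therefore give compact sets of $(\alpha,\beta,\lambda)$, and the uniformity of the constants follows.
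\end{proof}

\appendix

\section{A fact about the trigamma function}\label{app}

\begin{proof}[Proof of Lemma \ref{lm:s}]
The trigamma function $\psi_1=(\log\Gamma)''$ has the representation $\psi_1(\lambda)=\int_0^\infty ue^{-\lambda u}(1-e^{-u})^{-1}du$; see \cite[6.4.1]{AS}. Hence
\[ v_a(\lambda)=\psi_1(\lambda)-\psi_1(\lambda+a)=\int_0^\infty ue^{-\lambda u}\,\frac{1-e^{-au}}{1-e^{-u}}\,du, \]
which is positive and decreasing in $\lambda$. Let $\tau$ be a random variable whose density is proportional to this integrand with $a=\gamma$. Then $s(\lambda)=E[f(\tau)]$, where $f(u)=(1-e^{-\alpha u})/(1-e^{-\gamma u})$. Because $y/(e^y-1)$ is strictly decreasing,
\[ u\,(\log f)'(u)=\frac{\alpha u}{e^{\alpha u}-1}-\frac{\gamma u}{e^{\gamma u}-1}>0. \]
So $f$ increases strictly from $\alpha/\gamma$ to $1$, and $s'(\lambda)=-\mathrm{Cov}(f(\tau),\tau)<0$.

The factor $(1-e^{-\gamma u})/(1-e^{-u})$ is bounded away from $0$ and $\infty$. Thus the density of $\lambda\tau$ is at most $Cue^{-u}$, uniformly in $\lambda$. In probability, therefore, $\tau\to\infty$ as $\lambda\to0$ and $\tau\to0$ as $\lambda\to\infty$. The corresponding limits of $s$ are $1$ and $\alpha/\gamma=\xi_1^*$.
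\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{AS} M.~Abramowitz and I.~A. Stegun, editors. {\it Handbook of Mathematical Functions}. Dover, New York, 1992.

\bibitem{BRS} M.~Bal\'azs, F.~Rassoul-Agha, and T.~Sepp\"al\"ainen. Large deviations and wandering exponent for random walk in a dynamic beta environment. {\it Ann. Probab.} 47, 2019. arXiv:1801.08070.

\bibitem{BS} M.~Bal\'azs and T.~Sepp\"al\"ainen. Order of current variance and diffusivity in the asymmetric simple exclusion process. {\it Ann. of Math.} 171, 2010.

\bibitem{BC} G.~Barraquand and I.~Corwin. Random-walk in beta-distributed random environment. {\it Probab. Theory Related Fields} 167, 2017.

\bibitem{CN} H.~Chaumont and C.~Noack. Fluctuation exponents for stationary exactly solvable lattice polymer models via a Mellin transform framework. {\it ALEA Lat. Am. J. Probab. Math. Stat.} 15, 2018. arXiv:1711.08432.

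\bibitem{EJS} E.~Emrah, C.~Janjigian, and T.~Sepp\"al\"ainen. Optimal-order exit point bounds in exponential last-passage percolation via the coupling technique. {\it Probab. Math. Phys.} 4, 2023. arXiv:2105.09402.

\bibitem{GRSY} N.~Georgiou, F.~Rassoul-Agha, T.~Sepp\"al\"ainen, and A.~Yilmaz. Ratios of partition functions for the log-gamma polymer. {\it Ann. Probab.} 43, 2015.

\bibitem{KM} S.~Karlin and J.~McGregor. Coincidence probabilities. {\it Pacific J. Math.} 9, 1959.

\bibitem{KSZ} B.~Ko{\l}odziejek, E.~Sorensen, and X.~Zeng. KPZ and Edwards--Wilkinson scale fluctuation bounds for a generalized class of lattice growth models. Preprint, 2026. arXiv:2612.24334.

\bibitem{LS} B.~Landon and P.~Sosoe. Upper tail bounds for stationary KPZ models. {\it Comm. Math. Phys.} 401, 2023. arXiv:2208.01507.

\bibitem{Rains} E.~M. Rains. A mean identity for longest increasing subsequence problems. Preprint, 2000. arXiv:math/0004082.

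\bibitem{RSS} F.~Rassoul-Agha, T.~Sepp\"al\"ainen, and X.~Shen. Coalescence and total-variation distance of semi-infinite inverse-gamma polymers. {\it J. Lond. Math. Soc.} 110, 2024. arXiv:2305.10265.

\bibitem{SS} T.~Sepp\"al\"ainen and X.~Shen. Coalescence estimates for the corner growth model with exponential weights. {\it Electron. J. Probab.} 25, 2020.

\bibitem{Xie} Y.~Xie. {\it Limiting distributions and deviation estimates of random walks in dynamic random environments}. PhD thesis, Purdue University, 2022.

\end{thebibliography}

\end{document}
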